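\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\K{\mathbb K}
\def\GL{\mathrm{GL}}\def\U{\mathrm U}\def\OO{\mathrm O}\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}\def\SU{\mathrm{SU}}\def\Mat{\mathrm{Mat}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cI{\mathcal I}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\frL{\mathfrak L}\def\fre{\mathfrak e}
\def\frd{\mathfrak d}\def\frs{\mathfrak s}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}\def\phi{\varphi}
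\def\le{\leqslant}\def\ge{\geqslant}\def\Hf{H_{\rm fin}}
\def\Dom{\mathop{\mathrm{Dom}}}
\def\proof{{\sc Proof.} }\def\qed{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
\Large\bf Spherical pairs and the type I property\\
for infinite-dimensional classical groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We consider pairs $(G,L)$, where $G$ is a finite product of
infinite-dimensional classical groups and $L$ is a straightly embedded heavy
subgroup. Neretin proved that pure pairs are spherical. We find all spherical
pairs: there are exactly twelve indecomposable ones that are not pure. We prove
Neretin's conjecture that all admissible representations of a finite pair have
type I, and show that no other pair has this property. We also determine the
finite pairs that have only countably many irreducible representations with a
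given spherical character.}

\section{Introduction}

\punct{$(G,L)$-pairs} We use the terminology of \cite{Ner}. Let $\K$ denote
$\R$, $\C$ or $\HH$. A {\it classical group} is a finite product
$G=\prod G_\nu$ of groups
$$
\GL(\infty,\K),\ \ \Sp(2\infty,\R),\ \ \Sp(2\infty,\C),\ \ \OO(\infty,\C),\ \
\SO^*(2\infty),\ \ \U(p,\infty;\K),
$$
where $0\le p\le\infty$. All matrices differ from $1$ in finitely many entries.
A factor $\U(p,\infty;\K)$ with $0<p<\infty$ is said to have {\it finite
positive rank}. A {\it heavy group} is a finite product of groups
$\U(\infty;\K)$, that is, of $\OO(\infty)$, $\U(\infty)$, $\Sp(\infty)$. The
maximal heavy subgroup $K\subset G$ is the limit of maximal compact subgroups,
with the factors $\U(p;\K)$, $p<\infty$, omitted.

In a {\it $(G,L)$-pair}, $L=\prod L_j$ is a heavy subgroup of $K$ embedded
{\it straightly}. This means that its map to each factor of $K$ is block
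diagonal, with a unit block of size $0,1,\dots,\infty$ and a finite non-zero
number of other blocks. Each of these is the tautological representation of some
$L_j$, up to conjugation and extension or restriction of scalars. The pair is
{\it finite} if all unit blocks are finite. It is {\it pure} if there are no unit
blocks and no factors of finite positive rank.

Let $\rho$ be a unitary representation of $G$ in a space $H$. Let $L^n\subset L$
fix the first $n$ basis vectors for every $L_j$, and let $H^{[n]}$ be the space
of $L^n$-fixed vectors. The representation is {\it admissible} if
$\bigcup H^{[n]}$ is dense. The pair is {\it spherical} if $\dim H^{[0]}\le1$
for every irreducible $\rho$.

\punct{Known results and conjectures} Neretin \cite{Ner} showed that
$L\backslash G/L$ is always a semigroup acting in $H^{[0]}$, and that pure pairs
are spherical. He noted that some other pairs, for instance
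$(\U(1+\infty)\times\U(\infty),\U(\infty))$ and $(\OO(1+2\infty),\U(\infty))$,
are limits of finite-dimensional spherical pairs. The first two of his
conjectures on finite pairs \cite[4.1]{Ner} are:

\smallskip
a) every admissible representation has type I;

b) a spherical character (see \ref{ss:char}) belongs to at most countably many
irreducible admissible representations.
\smallskip

For symmetric pairs the theory is due to Olshanski \cite{O-Howe}, who also
classified the admissible representations of $\U(p,\infty;\K)$ for $p<\infty$
\cite{O-78}, \cite{O-fin}. Pickrell \cite{Pick} studied the spherical
representations of symmetric pairs of infinite rank. Nessonov classified the
admissible representations of $\GL(\infty)$, $\Sp(2\infty)$, $\OO(2\infty)$
\cite{Ness1}, and the spherical representations of $\GL(\infty)$ over a
finite-dimensional complex algebra \cite{Ness2}.

\punct{The list of spherical pairs} Our first theorem turns the sphericity
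theorem of \cite{Ner} into a criterion.

\begin{theorem}\label{th:sph}
For a $(G,L)$-pair the following are equivalent:

{\rm(i)} the pair is spherical;

{\rm(ii)} the semigroup $L\backslash G/L$ is commutative;

{\rm(iii)} the pair is isomorphic to a direct product of pure pairs and pairs
from the list
\begin{align*}
&(\OO(1+\infty),\OO(\infty))&&(\OO(1,\infty),\OO(\infty))\\
&(\U(1+\infty),\U(\infty))&&(\U(1,\infty),\U(\infty))\\
&(\OO(1+\infty)\times\OO(\infty),\OO(\infty))&&
 (\OO(1,\infty)\times\OO(\infty),\OO(\infty))\\
&(\U(1+\infty)\times\U(\infty),\U(\infty))&&
 (\U(1,\infty)\times\U(\infty),\U(\infty))\\
&(\OO(1+2\infty),\U(\infty))&&(\OO(1,2\infty),\U(\infty))\\
&(\U(1+2\infty),\Sp(\infty))&&(\U(1,2\infty),\Sp(\infty)).
\end{align*}
\end{theorem}

The sphericity of these twelve pairs follows easily from the finite-dimensional
theory. The main assertion is that the list is complete.

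\punct{Type I} Sphericity says that the projection onto $H^{[0]}$ is an abelian
projection of the von Neumann algebra $\rho(G)''$. The next theorem provides
enough abelian projections for every finite pair, whether or not the
representation has $L$-fixed vectors.

\begin{theorem}\label{th:I}
All admissible representations of a $(G,L)$-pair have type {\rm I} if and only
if the pair is finite.
\end{theorem}

\begin{theorem}\label{th:count}
Conjecture {\rm b)} holds for a finite pair if and only if $G$ has no factors of
finite positive rank. In this case every admissible representation having a
spherical character is a direct sum of irreducible ones.
\end{theorem}

\punct{Structure of the paper} Section 2 fixes notation, Section 3 proves
Theorem \ref{th:sph}, and Section 4 proves Theorems \ref{th:I} and
\ref{th:count}. Section 5 contains remarks. We do not classify the
representations.

Several ideas are borrowed. Adjoining $\U(\infty)\supset\OO(\infty)$ to $G$ is
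Olshanski's holomorphic extension \cite{O-hol}. Passing to the lowest non-zero
level follows his proof of type I for symmetric groups \cite{O-symm}. The use of
Lemma \ref{l:compact} is modelled on Okounkov's study of limits of transpositions
\cite{Ok}. Lemma \ref{l:moment} imitates Fernique's argument \cite{Fer}, and the
algebra in \ref{ss:links} is built like the coordinate algebra of a root-graded
Lie algebra \cite{BM}.

\section{Definitions}

\punct{Sites} Let $W_\nu$ be the space of finitary columns on which $G_\nu$
acts. We regard $W=\bigoplus W_\nu$ as a real Euclidean space. Then
$W=W^0\oplus W^\infty$, where $W^0$ consists of the $L$-fixed vectors and
$W^\infty$ is a finite sum of tautological modules $\K_j^\infty$ of the groups
$L_j=\U(\infty;\K_j)$. The pair is finite if $\dim W^0<\infty$, and pure if
$W^0=0$.

We call $W^0$ the {\it site} $0$. For $i\ge1$, the $i$-th coordinates of all
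summands of $W^\infty$ form the {\it site} $i$. An element of $G$ is {\it
supported} by a set of sites if it preserves their sum and fixes the other sites
pointwise. Denote by $G_{>n}$ the subgroup supported by the sites $i>n$, and by
$L(n)$ the subgroup of $L$ supported by $1,\dots,n$. The identity component
$G^\circ$ has finite index in $G$.

\punct{Double cosets} Let $P_n$ be the projection onto $H^{[n]}$. To multiply
two elements of $L\backslash G/L$, one multiplies representatives whose supports
meet only in the site $0$. By the multiplicativity theorem \cite{Ner}, the map
$LgL\mapsto P_0\rho(g)P_0$ is a homomorphism.

\punct{Spherical characters}\label{ss:char} Let $\rho$ be admissible and
$g\in G_{>0}$. The shifts of $g$ that lie in $G_{>n}$ are conjugate under $L^n$.
Hence their images converge weakly, and the limit is central in $\rho(G)''$. If
all these limits are scalars $\phi(g)$, we say that $\rho$ has the {\it spherical
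character} $\phi$. Every factor representation has one. The function $\phi$ is
invariant under conjugation by $L$ and multiplicative on elements with disjoint
supports. For $g\in G_{>n}$ we have $P_n\rho(g)P_n=\phi(g)P_n$, so
\begin{equation}\label{eq:ind}
P_n\,\rho(G_{>n})''\,P_n=\C P_n .
\end{equation}

Cyclic representations are separable, so they are direct integrals of factor
representations, and also of irreducible ones. The $P_n$ are strong limits of
averages over compact groups. Therefore admissibility and the spherical character
pass to almost all components.

\punct{Von Neumann algebras} We use three standard facts.

(A) Finitely many commuting algebras of type I generate an algebra of type I,
since products of their abelian projections are abelian.

(B) The range of a normal conditional expectation defined on an algebra of type
I has type I \cite{Tom}.

(C) Let a group of unitaries normalize an algebra $\cM$ of type I, and let a
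subgroup of finite index lie in $\cM$. Then the group and $\cM$ generate an
algebra of type I. To see this, apply (B) to the averaging on $\cM'$.

\begin{lemma}\label{l:compact}
Let $\omega$ be a positive functional on a von Neumann algebra $\cN$, and
$T=T^*\in\cN$. Suppose that $\|pT\|^2\le\omega(p)$ for all projections
$p\in\cN$. If $e$ is the spectral projection $\{|T|\ge\delta\}$, $\delta>0$,
then $\dim e\cN e<\infty$.
\end{lemma}

\proof If $0\ne p\le e$, then $\omega(p)\ge\delta^2$. So an orthogonal family of
such projections has at most $\omega(1)/\delta^2$ members. \qed

\section{Proofs: sphericity}

\punct{Separation of double cosets} The next lemma uses Gaussian representations
of the kind considered in \cite{O-Howe}, \cite{Ness2}. For separation by
characteristic functions, compare \cite{Ner-coll}.

\begin{lemma}\label{l:sep}
Let $g,g'$ be supported by $0,\dots,n$. If $P_0\rho(g)P_0=P_0\rho(g')P_0$ for
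all admissible $\rho$, then $g'\in L(n)\,g\,L(n)$.
\end{lemma}

\proof Add to $W^0$ a line on which $G$ acts trivially. Regard $g,g'$ as
operators in the sum $X$ of this line, a large finite-dimensional part of $W^0$,
and the sites $1,\dots,n$. Let $\cC$ be the commutant of $L(n)$ in
$\mathrm{End}_\R X$.

Take a symmetric $C\in\cC\otimes\Mat_k(\C)$ with positive definite real part.
Extend it to $W\otimes\R^k$, periodically along the sites and by $1$ on the rest
of $W^0$. The Gaussian $\exp(-x^tCx)$ is a product over finite blocks of
coordinates. Its normalized factors define an infinite tensor product of spaces
$L^2$, in which $G$ acts unitarily by linear substitutions. This representation
is admissible and the Gaussian is $L$-fixed. Computing its matrix element at
$g^{-1}$, we see that
$$
|\det g|^{-k}\det(g^tCg+\overline C)
$$
does not change when $g$ is replaced by $g'$.

This is a polynomial identity in $C,\overline C$. So $C,\overline C$ can be
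replaced by any two symmetric elements $C,C'$ of $\cC\otimes\Mat_k(\C)$. Setting
$C=0$ gives $|\det g|=|\det g'|$. Hence $g^tCg+C'$ and $g'^tCg'+C'$ have the same
characteristic polynomial. For $k\ge3$ and $x_1,\dots,x_k\in\cC\cup g^t\cC g$ put
$$
Y=\sum_{r\bmod k}s_r(x_r\otimes e_{r,r+1}+x_r^t\otimes e_{r+1,r}).
$$
The coefficient of $s_1\cdots s_k$ in $\mathrm{tr}\,Y^k$ is
$2k\,\mathrm{tr}(x_1\cdots x_k)$. Thus corresponding words in the families
$(c,g^tcg)_{c\in\cC}$ and $(c,g'^tcg')_{c\in\cC}$ have equal traces.

Traces of words in real matrices and their transposes separate the orbits of
simultaneous orthogonal conjugation \cite{Pro}. So there is an orthogonal $u$
commuting with $\cC$ such that $ug^tcgu^{-1}=g'^tcg'$ for all $c$. Then
$u'=g'ug^{-1}$ satisfies $u'^tcu'=c$, so it is also orthogonal and commutes with
$\cC$. The commutant of $\cC$ is $\R\oplus\bigoplus_j\Mat_n(\K_j)$, whence
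$u,u'\in\pm L(n)$. The added line shows that the two signs agree, and they cancel
in $g'=u'gu^{-1}$. \qed

If the pair is spherical, the operators $P_0\rho(g)P_0$ commute for irreducible
$\rho$. By \ref{ss:char} they commute for all admissible $\rho$, and the lemma
gives (ii). Conversely, for irreducible $\rho$ these operators span a weakly
dense subspace of $B(H^{[0]})$. Thus (i) and (ii) are equivalent.

\punct{Compact duals}\label{ss:dual} Let $(G^c,L)$ be the pair obtained by
replacing each $G_\nu$ with its dual of compact type. Thus $G^c$ is a heavy
group, and its finite-dimensional truncations have the same complexified Lie
algebras as those of $G$. One of the two pairs is pure, or indecomposable,
exactly when the other is.

Let $g,g'$ be supported by $0,\dots,n$, and let $\Theta\in L(2n)$ exchange the
two halves of the sites $1,\dots,2n$. By Lemma \ref{l:sep}, the cosets of $g,g'$
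commute if and only if $g\Theta g'\in L(2n)\,g'\Theta g\,L(2n)$. As $L(2n)$ is
compact, this means that all its bi-invariant regular functions agree at
$g\Theta g'$ and $g'\Theta g$. This condition on $(g,g')$ is Zariski closed.
Consequently:

--- if (ii) holds for $G^c$, then it holds for $G$;

--- if (ii) holds for $G$, then the cosets of elements of $(G^c)^\circ$ commute.

\punct{Sufficiency of (iii)} Property (ii) holds for a direct product exactly
when it holds for the factors, and it holds for pure pairs. The truncations of
the six pairs in the left column are Gelfand pairs. For the first four this is
the multiplicity-free branching for $\OO(n)$ and $\U(n)$. For the last two it is
the sphericity of $(\SO(2n+1),\U(n))$ and $(\SU(2n+1),\Sp(n))$ \cite{Kra}. Since
$P_0$ is the strong limit of the averages over $L(n)$, these six pairs are
spherical. The right column follows by \ref{ss:dual}.

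\punct{Necessity of (iii)} Let the pair be indecomposable and not pure. First let
$G_\nu=\U(\infty;\K_\nu)$ for all $\nu$, and assume only that the cosets of
elements of $G^\circ$ commute. Write $W_\nu=W^0_\nu\oplus W_\nu^\infty$.

Compression to $W^0_\nu$ is a homomorphism of $L\backslash G/L$, and every
finitary contraction is the compression of an element of $G^\circ$. Therefore
each non-zero $W_\nu^0$ is a line over $\K_\nu$, and then $\K_\nu\ne\HH$.

Let $F=\bigoplus F_\nu$, where $F_\nu\subset W_\nu$ are finite-dimensional
$\K_\nu$-subspaces. An {\it embedding} of $F$ is a collection of $\K_\nu$-linear
isometries $F_\nu\to W_\nu^\infty$. Call $F$ {\it thin} if $L$ is transitive on
its embeddings. A thin space has the following properties.

\smallskip
1) If $F_\nu\ne0$, then $L$ is transitive on the sphere of $W_\nu^\infty$. So
$W_\nu^\infty$ is a single module $\K_j^\infty$, $j=j(\nu)$, and
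$\K_\nu\subset\K_j$.

2) These indices $j(\nu)$ are distinct. Otherwise the inner product of vectors
from two copies of $\K_j^\infty$ would be a non-constant invariant.

3) If $\K_\nu\ne\K_{j(\nu)}$, then $\dim_{\K_\nu}F_\nu=1$. Indeed, the
$\K_j$-inner product of two $\K_\nu$-orthonormal vectors is not constant.
\smallskip

Take $g,g'\in G^\circ$ mapping $W^0$ into $W^\infty$. Let $g$ be supported by $0$
and the odd sites, and $g'$ by the even sites. By assumption $g'g=lgg'l'$ with
$l,l'\in L$. On $W^0$ this equality reads $g=lg'$. Up to $L$, every embedding of
$W^0$ is the restriction of such a $g$. Hence $W^0$ is thin.

Let $\widehat F$ be the span of the images of $gW^0$ under the commutant of $L$
in $\mathrm{End}_\R W^\infty$, and put $F=\widehat F\ominus gW^0$. Define $F'$ in
the same way from $g'$. Then $F$ lies in odd sites, $F'$ lies in even sites, and
$lF'=F$. The restriction $l|_{F'}$ is determined by the restrictions of $g,g'$ to
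$W^0$. Applying $(g'g)^{-1}l=l'^{-1}(gg')^{-1}$ to $F'$, we get an equality of
embeddings
$$
g^{-1}l|_{F'}=l'^{-1}g'^{-1}|_{F'}.
$$
Replace $g$ by $ga$, where $a\in G^\circ$ is supported by odd sites. This does
not change $l|_{F'}$, and the left side runs, up to $L$, over all embeddings of
$F'$. So $F'$ and $F$ are thin.

Fix $\nu$ with $W^0_\nu\ne0$ and put $j=j(\nu)$. By 2) for $W^0$, the space
$\widehat F$ meets each copy of $\K_j^\infty$ in a $\K_j$-line. If $L_j$ acts
non-trivially in some other $W_\mu$, then $W^0_\mu=0$ by 1) and 2) for $W^0$.
Hence $F_\mu\ne0$, and $W_\mu=\K_j^\infty$ by 1) for $F$. By indecomposability,
$L=L_j$. There are two cases.

If $\K_\nu\ne\K_j$, then $F_\nu\ne0$. By 2) there are no other factors, and by 3)
$\K_j$ is two-dimensional over $\K_\nu$. This gives the last two lines of the
list. If $\K_\nu=\K_j$, then by 2) there is at most one other factor $G_\mu$, and
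$\K_\mu=\K_j$ by 3). This gives the first four lines.

Now let $G$ be arbitrary. By \ref{ss:dual}, $(G^c,L)$ is in the left column. We
exclude factors $G_\nu$ of infinite rank.

--- For $\GL(\infty,\R)$, $\Sp(2\infty,\R)$ and $\U(\infty,\infty;\K)$, the
module $W_\nu^\infty$ of the dual is reducible over $\R$.

--- For a complex group, the dual has two factors with equal unit blocks.

--- For $\GL(\infty,\HH)$ and $\SO^*(2\infty)$, the dual factor has an even unit
block, and $L$ does not project onto this factor.

None of these situations occurs in the left column. So the only way for $G$ to
differ from $G^c$ is that the fixed line is negative, which gives the right
column. Theorem \ref{th:sph} is proved.

\section{Proofs: type I}

\punct{Reduction} Until \ref{ss:infinite} the pair is finite. Replace $L$ by
$\OO(\infty)$, embedded in every $L_j$ by $l\mapsto l\otimes1_m$ with large $m$.
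This merges the sites in groups of $m$ and preserves admissibility and spherical
characters.

Now $G$ can be described by a finite-dimensional real algebra $R$ with an
involution $\dagger$ and symmetric idempotents $\eps_0+\eps_1=1$. It is the group
of finitary matrices $(g_{ij})_{i,j\ge0}$ with $g_{ij}\in\eps_iR\eps_j$ and
$g^\dagger g=1$, where $\eps_i=\eps_1$ for $i\ge1$. A factor preserving a form
contributes to $R$ the endomorphism algebra $B$ of the sum of its sites $0$ and
$1$. A factor $\GL$ contributes $B\oplus B^{\rm op}$ with the exchange
involution.

Put $A=\eps_1R\eps_1$. For $m\ge2$ this algebra is generated by $\Mat_m(\R)$ and
the skew elements, so it is spanned by its unitary elements. For a unitary
$u\in A$, let $u^{(i)}\in G$ be $u$ placed at the site $i$.

Write $\eps_0=\eps'+\eps''$, where $\eps''$ corresponds to the negative
coordinates of the factors of finite positive rank. For large $m$ the rest of the
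site $0$ embeds in the site $1$ as an orthogonal summand. The negative
coordinates also embed, after a change of sign of the form. So there are
$w\in\eps_1R\eps'$ and $v\in\eps_1R\eps''$ with
$$
w^\dagger w=\eps',\qquad v^\dagger v=-\eps''.
$$
Then $f=-vv^\dagger\in A$ is a symmetric idempotent, and $fv=v$. For $a\in A$ and
distinct $i,j\ge1$ define elements of the Lie algebra of $G$:
$$
a_{ij}=ae_{ij}-a^\dagger e_{ji},\qquad v_i=ve_{i0}-v^\dagger e_{0i}.
$$
For distinct indices we have $[a_{ik},b_{kj}]=(ab)_{ij}$, $[v_i,v_j]=f_{ij}$ and
$[f_{ij},v_j]=v_i$. Hence
\begin{equation}\label{eq:hyp}
\begin{aligned}
\mathrm{Ad}(e^{tv_j})f_{ij}&=\cosh t\;f_{ij}-\sinh t\;v_i,\\
\mathrm{Ad}(e^{tv_j})v_i&=\cosh t\;v_i-\sinh t\;f_{ij}.
\end{aligned}
\end{equation}

\begin{proposition}\label{pr:main}
If $\eps'=0$, every admissible representation having a spherical character is of
type {\rm I}.
\end{proposition}

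The proof occupies \ref{ss:particles}--\ref{ss:lowest} and does not use
separability. Subsections \ref{ss:particles}--\ref{ss:one} concern only $G_{>0}$
and are valid for any $\eps'$.

We omit the symbol $\rho$. Elements of the Lie algebra act by skew-adjoint
generators, and $\|X\xi\|=\infty$ for $\xi\notin\Dom X$. If $X\xi$ and $Y\xi$ are
defined, then $(X+Y)\xi$ is defined and equals their sum. The same holds for
$[X,Y]\xi=XY\xi-YX\xi$. Both facts follow by pairing with smooth vectors of a
finite-dimensional subgroup.

\punct{Numbers of particles}\label{ss:particles} By the Kirillov--Olshanski
theorem \cite{O-78}, \cite{O-fin}, the restriction of $\rho$ to $\OO(\infty)$ is
a direct sum of subrepresentations of tensor powers of the complex space
$\ell_2$. It extends to a polynomial representation of $\U(\infty)$ with the same
commutant. This applies also to any cofinite set of sites. So the unitary group
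of a finite set of sites commutes with the elements of $G$ supported elsewhere,
and it lies in $\rho(G_{>n})''$ if all these sites exceed $n$.

Let $E_{ij}$ be the generators of $\mathfrak{gl}(\infty)$ in this extension, and
let $(ij)\in L$ be the transposition. Put
$$
N_i=E_{ii},\qquad N=\sum N_i,\qquad Q_i=(1+N_i)^{1/2}.
$$
The {\it weight spaces} are the joint eigenspaces of the $N_i$, and $\Hf$ is
their algebraic sum. A site $i$ is {\it empty} for $\xi$ if $N_i\xi=0$. The space
$H^{[n]}$ consists of the vectors for which all sites $i>n$ are empty. For
$1_{ij}=E_{ij}-E_{ji}$, the polynomial representations of $\U(2)$ give
$\|1_{ij}\xi\|\le2\|Q_iQ_j\xi\|$. If $j$ is empty for $\xi$, they also give
\begin{equation}\label{eq:rot}
\|1_{ij}\xi\|=\|N_i^{1/2}\xi\|,\qquad
\la e^{t1_{ij}}\xi,\xi\ra=\la(\cos t)^{N_i}\xi,\xi\ra .
\end{equation}

\begin{lemma}\label{l:moment}
For a unitary $u\in A$ and $\xi\in H^{[i-1]}$ we have
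$\|Q_iu^{(i)}\xi\|\le C_u\|\xi\|$.
\end{lemma}

\proof Let $\|\xi\|=1$ and $j=i+1$. By (\ref{eq:ind}), in the state
$\Psi=u^{(i)}u^{(j)}\xi$ the variables $N_i,N_j$ are independent and have the
same law, which does not depend on $\xi$ or $i$. Let $p(t)$ be the probability
that $N_i\ge t$.

The vector $\Psi$ is fixed by the group $\SO(2)$ of the sites $i,j$. The
irreducible polynomial representations of $\U(2)$ with such a vector are
$\det^b\otimes S^{2m}$, and the vector is $(x^2+y^2)^m$. In this state
$(N_i,N_j)=(b+2s,\,b+2m-2s)$ with probability
$4^{-m}\binom{2s}{s}\binom{2m-2s}{m-s}$, which is at least $1/(2m)$ for $0<s<m$.
Summing over $m/4\le s\le3m/4$, we find that
$\min(N_i,N_j)\ge(N_i+N_j)/4$ with probability at least $1/8$ if $m\ge2$. For
$m\le1$ this inequality always holds, unless $N_i+N_j=2$.

Therefore $p(t)^2\ge p(4t)/8$ for $t\ge1$. Choose $t_0\ge1$ with
$8p(t_0)\le1/2$. Then $8p(4^rt_0)\le2^{-2^r}$, so $N_i$ has a finite mean. \qed

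\begin{lemma}\label{l:bound}
For $a\in A$ we have $\|a_{ij}\xi\|\le C_a\|Q_iQ_j\xi\|$. The operator $a_{ij}$
increases each of $N_i,N_j$ by at most $1$ and commutes with the other $N_l$. In
particular, it preserves $\Hf$, and all vectors of $\Hf$ are analytic for it.
\end{lemma}

\proof Let $u$ be unitary, $\xi\in H^{[k-1]}$ and $k>i$. Since $u^{(i)}u^{(k)}$
commutes with $1_{ik}$, formula (\ref{eq:rot}) and Lemma \ref{l:moment} give
$$
\|N_i^{1/2}u^{(i)}\xi\|=\|1_{ik}(u^{-1})^{(k)}\xi\|
\le2\|Q_k(u^{-1})^{(k)}Q_i\xi\|\le C\|Q_i\xi\|.
$$
So $Q_iu^{(i)}Q_i^{-1}$ is bounded. As $u_{ij}=u^{(i)}1_{ij}(u^{-1})^{(i)}$, the
estimate holds for $a=u$, and by linearity for all $a$.

Let $\xi$ be a weight vector with $N_i=n$, let $k\ne i,j$ be empty, and put
$r_t=e^{t1_{ik}}$. Then
$r_ta_{ij}\xi=(\cos t\;a_{ij}-\sin t\;a_{kj})r_t\xi$ is a trigonometric
polynomial of degree at most $n+1$. The site $k$ is empty for $a_{ij}\xi$, so
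(\ref{eq:rot}) shows that $N_i\le n+1$ on this vector. The same applies to $j$.
It follows that $\|a_{ij}^r\xi\|\le C_\xi\, C^rr!$. \qed

\punct{The algebra of links}\label{ss:links} Consider families
$b=(b_{ij})_{i\ne j}$, $i,j\ge1$, of operators in $\Hf$. We start with the
families given by $a\in A_\C$ and with
$$
e^+_{ij}=E_{ij},\qquad e^-_{ij}=-E_{ji}.
$$
For distinct indices they satisfy
\begin{equation}\label{eq:link}
[b_{ij},c_{kl}]=0,\qquad[1_{ki},b_{ij}]=b_{kj},\qquad[b_{ij},1_{jk}]=b_{ik}.
\end{equation}
Define $(bc)_{ij}=[b_{ik},c_{kj}]$. This does not depend on $k\ne i,j$, because
$[b_{ik},[1_{kl},c_{lj}]]=[[b_{ik},1_{kl}],c_{lj}]$. By the Jacobi identity,
products again satisfy (\ref{eq:link}), and the multiplication is associative. So
our families generate a unital algebra $\cB$, whose elements we call {\it links}.

The map $A_\C\to\cB$ is a homomorphism, and $e^\pm$ are complementary
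idempotents. The formulas $(b^*)_{ij}=(b_{ji})^*$ (the formal adjoint) and
$(b^t)_{ij}=-b_{ji}$ define commuting anti-automorphisms of order two. Both equal
$\dagger$ on $A$, while $(e^\pm)^*=e^\pm$ and $(e^\pm)^t=e^\mp$.

Links are covariant under permutations of sites, and $b_{ij}$ commutes with $N_l$
for $l\ne i,j$. Taking the auxiliary sites empty, we see that $b_{ij}$ is bounded
on each subspace $\{N_i+N_j\le n\}$. By the definition of the product, $b_{ij}$
changes $N_i$ by $\pm1$ if $b\in e^\pm\cB$, and changes $N_j$ by $\mp1$ if
$b\in\cB e^\pm$. Write $\cB_{+-}=e^+\cB e^-$, $b_{++}=e^+be^+$, and so on. Thus
$\cB_{++}$ moves a particle and $\cB_{+-}$ creates two.

The space $\cI=\cB_{+-}\cB_{-+}$ is a $*$-ideal in $\cB_{++}$, spanned by the
elements $xx^*$ with $x\in\cB_{+-}$. The map $b\mapsto b_{++}$ is multiplicative
modulo $\cI$. Hence $\cB_{++}=e^+A_\C e^++\cI$, and
\begin{equation}\label{eq:codim}
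\dim\cB_{++}/\cI<\infty .
\end{equation}

\punct{One-particle operators}\label{ss:one} Below $k,l$ are distinct sites that
are empty for $\xi,\eta$ and differ from $i,j$. For $b\in\cB_{++}$ and
$N_i\xi=\xi$ put
$$
\pi_i(b)\xi=(ik)\,b_{ki}\xi .
$$
This does not depend on $k$. Since $(bc)_{ki}\xi=b_{kl}c_{li}\xi$, we get a
$*$-representation of $\cB_{++}$ by bounded operators in $\ker(N_i-1)$. It
commutes with the links placed at other sites. Moving particles through the empty
sites, we get for any $\xi\in\Hf$, $b\in\cB_{++}$ and $x\in\cB_{+-}$
\begin{equation}\label{eq:move}
\begin{gathered}
b_{ij}\xi=E_{ik}\pi_k(b)E_{kj}\xi,\qquad x_{ij}\xi=E_{ik}E_{jl}x_{kl}\xi,\\
(bx)_{kl}\xi=\pi_k(b)x_{kl}\xi .
\end{gathered}
\end{equation}
In particular, $\pi=\pi_1$ is faithful.

By (\ref{eq:ind}), applied to generators cut down by spectral projections of the
numbers of particles, there is a form on $\cB_{+-}$ such that
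$$
\la x_{kl}\xi,y_{kl}\eta\ra=\la x,y\ra\la\xi,\eta\ra .
$$
It is positive definite by (\ref{eq:move}), and $\|x^t\|=\|x\|$. If $N_i=1$ on
$\xi,\eta$, then $(xy^*)_{ki}\xi=-(y_{il})^*x_{kl}\xi$. So
$\la\pi_i(xy^*)\xi,\eta\ra=-\la x_{kl}\xi,(ik)y_{kl}\eta\ra$, and
\begin{equation}\label{eq:HS}
\|\pi(xy^*)\|\le\|x\|\,\|y\| .
\end{equation}

\begin{lemma}\label{l:atomic}
The algebra $\cN=\pi(\cB_{++})''$ is a product of at most countably many factors
$B(\mathcal H_s)$. The elements of $\cI$ act in $\bigoplus\mathcal H_s$ by
compact operators.
\end{lemma}

\proof Let $T=\pi(xx^*)$ and $\zeta=x_{12}\xi$, where $\|\xi\|=1$ and the sites
$1,2$ are empty. By (\ref{eq:HS}) and (\ref{eq:move}),
$\|\pi(b)T\|\le\|x\|\,\|\pi(b)\zeta\|$. Taking strong limits, we get
$\|pT\|^2\le\|x\|^2\la p\zeta,\zeta\ra$ for all projections $p\in\cN$. By Lemma
\ref{l:compact}, $T$ lies in the atomic part of $\cN$ and is compact in its
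multiplicity-free representation. Since $\cI$ has countable dimension, it is
supported by countably many factors of type I. The remaining summand of $\cN$ is
finite-dimensional by (\ref{eq:codim}). \qed

\punct{The energy of the site $0$} From now until \ref{ss:flip} we assume
$\eps'=0$.

\begin{lemma}
For $k>n$ the space $H^{[n]}\cap\Dom v_k$ is dense in $H^{[n]}$.
\end{lemma}

\proof The operators $S(t)=P_ne^{tv_k}P_n$ do not depend on $k>n$. For distinct
$j,k>n$ we have $S(s)S(t)=P_ne^{sv_k}e^{tv_j}P_n$. The elements $v_j,v_k,f_{kj}$
span $\mathfrak{so}(1,2)$, unless $v=0$. For $t$ in a compact subset of
$(0,\infty)$ and small $s$, the Cartan decomposition gives
$$
e^{sv_k}e^{tv_j}=e^{\alpha f_{kj}}e^{t'v_j}e^{\beta f_{kj}},\qquad
\cosh t'=\cosh s\cosh t,\quad\alpha,\beta=O(s).
$$
By Lemma \ref{l:bound}, $e^{\beta f_{kj}}P_n=P_n+\beta f_{kj}P_n+O(\beta^2)$ in
norm. On the range of $f_{kj}P_n$ we have $N_k=1$, and $e^{t'v_j}$ commutes with
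$N_k$. So the linear terms vanish, and $S(s)S(t)=S(t')+O(s^2)$ in norm.

Let $\eta=\int\chi(t)S(t)\xi\,dt$ with $\chi\in C_c^\infty(0,\infty)$. The change
of variable $t\mapsto t'$ gives $S(s)\eta-\eta=O(s^2)$. Hence
$\|e^{sv_k}\eta-\eta\|=O(s)$, and $\eta\in\Dom v_k$. Such vectors $\eta$ are
dense in $H^{[n]}$. \qed

The closed form $\|\xi\|^2+\|v_k\xi\|^2$ on $H^{[n]}$ does not depend on $k>n$.
It is invariant under $\U(n)$ and under the elements of $G$ supported by
$1,\dots,n$. These forms are compatible, so they define a self-adjoint operator
$h\ge1$ in $H$. It commutes with $G_{>0}$, with $\U(\infty)$ and with
$\rho(G^\circ)'$. The spaces
$$
\cD_1=\Hf\cap\Dom h^{1/2},\qquad\cD=\Hf\cap\bigcap\nolimits_r\Dom h^r
$$
are invariant under links.

\begin{lemma}\label{l:v}
For $\xi\in\cD_1$ we have $\|v_i\xi\|\le C\|h^{1/2}Q_i\xi\|$ and $v_i\xi\in\Hf$.
\end{lemma}

\proof Take large distinct $j,k$ and put $g=e^{v_j}$. By (\ref{eq:hyp}),
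$\mathrm{Ad}(g)1_{kj}$ is a linear combination of $1_{kj},f_{kj},v_k$. Hence
$$
\|N_j^{1/2}g^{-1}\xi\|=\|g1_{kj}g^{-1}\xi\|\le C\|h^{1/2}\xi\|.
$$
Since $g$ commutes with $Q_i$, Lemma \ref{l:bound} gives
$\|gf_{ij}g^{-1}\xi\|\le C\|h^{1/2}Q_i\xi\|$. By (\ref{eq:hyp}), $v_i$ is a
linear combination of $f_{ij}$ and $gf_{ij}g^{-1}$, which proves the estimate.
The argument with $r_t$ in Lemma \ref{l:bound} shows that $v_i$ increases $N_i$
by at most $1$. It commutes with the other $N_l$. \qed

For $b\in\cB$ define $(bv)_i=[b_{ik},v_k]:\cD_1\to\Hf$. As in \ref{ss:links},
this does not depend on $k$, and $[b_{ik},(cv)_k]=(bcv)_i$. We call the families
$bv$ {\it fields}. On a weight space, a field is bounded relative to $h^{1/2}$.

\begin{lemma}\label{l:adh}
Fields preserve $\cD$. Put $\theta=f(e^+-e^-)f$. On $\cD$ we have, for $i\ne j$,
\begin{gather*}
[h,(bv)_i]=(b\theta v)_i,\qquad[(bv)_i,(cv)_j]=(bfc^t)_{ij},\\
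((bv)_i)^*=-(b^{*t}v)_i .
\end{gather*}
\end{lemma}

\proof Let $\xi,\eta\in\cD$, let $k$ be large, and put $g_t=e^{tv_i}$. By
(\ref{eq:hyp}), $g_t\xi$ and $g_{-t}\eta$ lie in $\Dom v_k$. The definition of
$h$ then gives
$$
\la g_t\xi,h\eta\ra-\la h\xi,g_{-t}\eta\ra=
\sinh t\,\bigl(\la g_tf_{ki}\xi,v_k\eta\ra+\la g_tv_k\xi,f_{ki}\eta\ra\bigr).
$$
The operator $(fe^\pm)_{ik}$ changes $N_k$ by $\mp1$, and $k$ is empty. Therefore
$$
\la(fe^+v)_i\xi,\eta\ra=\la v_k\xi,f_{ki}\eta\ra,\qquad
\la(fe^-v)_i\xi,\eta\ra=-\la f_{ki}\xi,v_k\eta\ra .
$$
Differentiating at $t=0$, we obtain the case $b=1$ of the identity
$$
\la(bv)_i\xi,h\eta\ra=\la(bv)_ih\xi+(b\theta v)_i\xi,\eta\ra .
$$
The general case follows because links commute with $h$. Since $\cD$ is a core
for $h$, we get $(bv)_i\xi\in\Dom h$ and the first formula. By induction
$(bv)_i\xi\in\cD$. The other two formulas follow from $[v_i,v_j]=f_{ij}$,
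$v_i^*=-v_i$ and the Jacobi identity. \qed

\punct{Finiteness for the negative coordinates}

\begin{lemma}\label{l:fin}
The algebra $f\cB f$ is finite-dimensional.
\end{lemma}

\proof {\it An inequality.} Put $y=e^+v$. By Lemma \ref{l:adh},
$[y_1,y_2^*]=-(f_{++})_{12}$. Take a unit vector $\xi\in\cD$ with the sites
$1,2,3$ empty, and put $\zeta=y_1\xi$. For $x\in\cB_{+-}$ the sites $1,2$ are
empty for $y_2^*x_{23}\xi$, so this vector equals $y_1^*x_{13}\xi$. Therefore
\begin{align*}
0\le\la y_2^*x_{23}\xi,y_1^*x_{13}\xi\ra
&=\la[y_1,y_2^*]x_{23}\xi,x_{13}\xi\ra+\la x_{23}\zeta,(12)x_{23}\zeta\ra\\
&=-\la f_{++}x,x\ra-\la\pi(xx^*)\zeta,\zeta\ra .
\end{align*}
In the last expression we may replace $\zeta$ by its projection onto the closed
span of the ranges of $\pi(\cI)$. After this, there is $c\in e^++\cI$ with
$\|\pi(c)\zeta\|\le1/2$.

Let $\lambda$ be the $*$-representation of $\cB_{++}$ by left multiplication in
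the completion of $\cB_{+-}$. By (\ref{eq:move}), $\|\lambda(b)\|\le\|\pi(b)\|$.
Substituting $c^*x$ for $x$ and using (\ref{eq:HS}), we get
$\lambda(cf_{++}c^*)\le1/4$. Modulo $\cI$ the element $cf_{++}c^*$ equals
$f_{++}$ and is a self-adjoint idempotent. So its image in the $C^*$-algebra
$\overline{\lambda(\cB_{++})}/\overline{\lambda(\cI)}$ vanishes:
\begin{equation}\label{eq:fI}
\lambda(f_{++})\in\overline{\lambda(\cI)} .
\end{equation}

{\it A completion.} Put $|b|=\|\lambda(b)\|$ on $\cB_{++}$ and $|x|=\|x\|$ on
$\cB_{+-}$. Transfer these seminorms to $\cB_{--}$ and $\cB_{-+}$ by $t$ and $*$,
and add the four. The sum is invariant under $t$ and $*$, and it is
submultiplicative by (\ref{eq:HS}). Let $\overline\cB$ be the corresponding
Banach algebra.

If $b\in\cI\cap\ker\lambda$, then $b\cI=0$, so $bb^*=0$, and $b=0$ because $\pi$
is faithful. By (\ref{eq:codim}), the map $\cB\to\overline\cB$ has a
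finite-dimensional kernel. It remains to show that $\dim f\overline\cB f<\infty$.

{\it Compactness.} By (\ref{eq:fI}) and $f_{--}=(f_{++})^t$, the element $f$ lies
in the closed ideal generated by $\cB_{+-}+\cB_{-+}$. A sequence of signs with
three changes contains the subsequence $+,-,+$. Hence $f=f^3$ lies in the closure
of $\cB\cI\cB$.

Let $a,a'\in\cI$. By Lemma \ref{l:atomic}, the map $b\mapsto aba'$ is compact on
the $C^*$-algebra $\overline{\pi(\cB_{++})}$. So it is compact on the quotient
$\overline{\lambda(\cB_{++})}=e^+\overline\cB e^+$, and hence on $\overline\cB$.
It follows that $b\mapsto fbf$ is a compact operator in $\overline\cB$. Being
idempotent, it has finite rank. \qed

\punct{The lowest subspace}\label{ss:lowest} We now prove Proposition
\ref{pr:main}.

{\it Generators.} The algebra $\cM^\circ=\rho(G^\circ)''$ is generated by the
groups $e^{ta_{ij}}$ and $e^{tv_i}$. Indeed, the Lie algebra generated by the
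$a_{ij},v_i$ contains all off-diagonal blocks and the elements $s(e_{11}-e_{kk})$
with $s=-s^\dagger\in A$. Together with the elements $se_{11}$ it spans the Lie
algebra of $G$. For $u=e^s$ near $1$, the elements $u^{(1)}(u^{-1})^{(k)}$
converge weakly to a non-zero multiple of $u^{(1)}$. Note also that $\cM^\circ$
contains $L$, since $\SO(\infty)$ is weakly dense in $\OO(\infty)$.

{\it A graded Lie algebra.} Consider the spaces of operators in $\cD$
$$
\fre_{ij}=\{b_{ij}:b\in\cB\},\qquad\fre_{0i}=\fre_{i0}=\{(bv)_i:b\in\cB\}.
$$
For distinct $i,j,k\ge0$ we have $[\fre_{ik},\fre_{kj}]\subset\fre_{ij}$, with
equality if $k\ne0$. Spaces with disjoint pairs of indices commute. So
$\frd_{ij}=[\fre_{ij},\fre_{ij}]$ normalizes every $\fre_{kl}$ with
$\{k,l\}\ne\{i,j\}$, and hence also $\fre_{ij}$. Thus the sum $\frL$ of all
$\fre_{ij}$ and $\frd_{ij}$ is a Lie algebra closed under formal adjoints.

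By Lemmas \ref{l:adh} and \ref{l:fin}, $\mathrm{ad}\,h$ satisfies a polynomial
equation on fields, and therefore on $\frL$. A field $z_i$ with generalized
eigenvalue $\mu$ shifts the spectrum of $h$ by $\mu$. To see this, restrict $z_i$
to a weight space and cut it down by the spectral projections of compact sets,
$\Delta$ on the right and $\Delta'$ on the left. The result is bounded, and on
such operators $\mathrm{ad}\,h$ has spectrum in $\Delta'-\Delta$. So the result
is $0$ unless $\mu\in\Delta'-\Delta$.

We restrict $\frL$ to the invariant space $\cD_b\subset\cD$ of vectors with
bounded $h$-spectrum. There only real $\mu$ occur. By Lemmas \ref{l:bound} and
\ref{l:v}, the vectors of $\cD_b$ are analytic for each $a_{ij}$ and $v_i$, with
a radius independent of the vector. Order the pairs (eigenvalue of
$\mathrm{ad}\,N$, $\mu$) lexicographically. This gives a decomposition
$\frL=\frL_-\oplus\frL_0\oplus\frL_+$ with $\frL_+=\frL_-^*$.

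Let $d$ be the least eigenvalue of $N$, and let $\beta$ be the bottom of the
spectrum of $h$ on $\{N=d\}$. Take $\delta>0$ smaller than all non-zero $|\mu|$.
Put
$$
V=\{N=d,\ h\le\beta+\delta\},\qquad V_1=V\cap\{N_1=\dots=N_d=1\}.
$$
Then $\frL_-$ annihilates $V_{\rm fin}=V\cap\Hf$, and $\frL_0$ preserves it. By
Schur--Weyl duality, $V=(\ell_2^{\otimes d}\otimes V_1)^{S_d}$. The projection
$q$ onto $V_1$ is non-zero and lies in $\cM^\circ$.

{\it An algebra of type {\rm I} in $V_1$.} An element
$D\in\frd_{01}\cap\frL_0$ commutes with all $N_i$. For $\xi\in V_{\rm fin}$ put
$s_D\xi=(1k)D(1k)\xi$, where $k$ is empty. This does not depend on $k$. The
operators $s_D$ commute with permutations and with the links in $\frL_0$. On
$V_1$ they form a $*$-closed Lie algebra $\frs$ of bounded operators.

The element $[D,v_2]=[f_{23},[D,v_3]]$ lies in $(f\cB fv)_2$, which is
finite-dimensional. If this element vanishes, then $D$ commutes with $\fre_{02}$,
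and $s_D$ is central. So the centre of $\frs$ has finite codimension, and
$[\frs,\frs]$ is finite-dimensional. Thus the skew-adjoint part of $\frs$ is the
sum of its centre and a finite-dimensional subalgebra. This subalgebra has an
invariant norm, so it is the sum of an abelian and a compact semisimple algebra.
By (A), $\frs''$ has type I.

Let $\cR$ be the von Neumann algebra in $V_1$ generated by $\frs$, by
$\pi_1(\cB_{++}),\dots,\pi_d(\cB_{++})$, and by $S_d$. It has type I by Lemma
\ref{l:atomic}, (A) and (C). Its generators commute with $\rho(G^\circ)'$, so
$\cR\subset q\cM^\circ q$.

{\it The equality $\cR=q\cM^\circ q$.} Let $U\in\cR'$ be unitary. Extend it to a
unitary operator in $V$ commuting with $\U(\infty)$. We claim that $U$ commutes
with $\frL_0$.

The operators $E_{ij}$ generate $V_{\rm fin}$ from $V_1$, so $U$ commutes with
all $s_D$. Those with $i,j\ne1$ generate $V_{\rm fin}\cap\{N_1=1\}$, so $U$
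commutes with $\pi_1(\cB_{++})$, and hence with every $\pi_k(\cB_{++})$. By
(\ref{eq:move}), $U$ commutes with the links from $\cB_{++}$ and from
$\cB_{--}=\cB_{++}^t$. These span the links in $\frL_0$.

Now let $D\in\frd_{ij}\cap\frL_0$. Consider the vectors for which the non-zero
sites among $i,j$ are empty. On them $D$ acts as a scalar by (\ref{eq:ind}) if
$i,j\ge1$, and as some $s_{D'}$ otherwise. These vectors generate $V_{\rm fin}$
under the $E_{kl}$, $k\ne l$, and $[D,E_{kl}]$ is a link in $\frL_0$. Hence $U$
commutes with $D$, and the claim follows.

Let $\cU$ be the unital associative algebra generated by $\frL$. By the
Poincar\'e--Birkhoff--Witt theorem, the compression of any $Z\in\cU$ to
$V_{\rm fin}$ is a polynomial in elements of $\frL_0$. So $Z\xi\mapsto ZU\xi$
defines a unitary operator in the closure of $\cU V_{\rm fin}$. By analyticity,
this closure is invariant under $e^{ta_{ij}}$ and $e^{tv_i}$, and the operator
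commutes with them. Thus $U$ is the restriction of an element of
$\rho(G^\circ)'$. This proves $\cR=q\cM^\circ q$.

So the type I summand of $\cM^\circ$ is non-zero. The complementary subspace is
$G$-invariant, and the same argument applied to it shows that it is zero. By (C),
$\rho(G)''$ has type I. \qed

\punct{Arbitrary finite pairs}\label{ss:flip} Let $\eps'$ be arbitrary. By
\ref{ss:char} we may assume that $\cM=\rho(G)''$ is a factor. Let $G_1\subset G$
be the subgroup fixing the part $\eps'$ of the site $0$. Proposition
\ref{pr:main} applies to $(G_1,L)$. Put
$$
\cM_1=\rho(G_1)'',\qquad\cA=\cM\cap\cM_1',\qquad f'=ww^\dagger .
$$
The involution
$$
\sigma_j=1-\eps'e_{00}-f'e_{jj}+we_{j0}+w^\dagger e_{0j}\in G
$$
exchanges the part $\eps'$ with its copy in the site $j$. For $j>n$ these
elements are conjugate under $L^n$, so they have a weak limit $T=T^*$. Any given
element of $G_1$ commutes with $\sigma_j$ for large $j$. Hence $T\in\cA$.

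\begin{lemma}\label{l:T}
$T\ne0$.
\end{lemma}

\proof Define $\iota:\OO(\infty)\to G_{>0}$ by
$\iota(l)=l\otimes f'+1\otimes(1-f')$. Then
$\iota((ij))=\sigma_i\sigma_j\sigma_i$ tends weakly to $\sigma_iT\sigma_i$ as
$j\to\infty$. An $r$-cycle is the product of an $(r-1)$-cycle through $i$ and a
transposition $(ij)$ with any new $j$. So if $T=0$, the class function
$\phi\circ\iota$ vanishes on all $r$-cycles, $r\ge2$.

For odd $r$, multiplicativity shows that this value is
$\prod_{s=1}^{(r-1)/2}\Phi(2\pi s/r)$, where $\Phi(t)=\phi(e^{tf'_{12}})$. The
function $\Phi$ is $2\pi$-periodic, is real-analytic by Lemma \ref{l:bound}, and
$\Phi(0)=1$. It has finitely many zeros in a period, so the product is non-zero
for large primes $r$. \qed

For $x\in\cA$ the operator $x_j=\sigma_jx\sigma_j$ commutes with
$\sigma_jG_1\sigma_j$. This group contains all elements supported by
$0,\dots,j-1$. So the weak limit of $x_j$ along a free ultrafilter is a scalar
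$\omega(x)$, and $\omega$ is a state of $\cA$. For a projection $p\in\cA$,
$$
|\la Tp\xi,\eta\ra|=\lim|\la\sigma_j\xi,p_j\eta\ra|
\le\omega(p)^{1/2}\|\xi\|\,\|\eta\| .
$$
By Lemmas \ref{l:compact} and \ref{l:T}, $\cA$ has a minimal projection $e$.

The centre of $\cM_1$ lies in $\cA$, so $\cM_1e$ is a factor. It has type I by
Proposition \ref{pr:main}. Hence $e\cM e$ is the tensor product of $\cM_1e$ and
its relative commutant, which is $e\cA e=\C e$. Thus $e\cM e=\cM_1e$, and the
factor $\cM$ has type I.

\punct{Pairs that are not finite}\label{ss:infinite} If some unit block is
infinite, then $K$ contains a group $S(\infty)$ that permutes finite-dimensional
coordinate subspaces $X_1,X_2,\ldots\subset W^0$ and fixes the other coordinates.
Take
$$
H=\Bigl(\bigotimes\nolimits_i\bigl(L^2(X_i)\otimes\ell_2\bigr)\Bigr)\otimes H_1 .
$$
Here $H_1$ is $L^2$ of the standard Gaussian measure on the other coordinates. In
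each $L^2(X_i)\otimes\ell_2$ the distinguished vector is the same, and it defines
a faithful state of $B(L^2(X_i))$. The group $G$ acts unitarily by linear
substitutions, and this representation is admissible.

We have $\rho(G)''\subset\cN\,\overline\otimes\,B(H_1)$, where $\cN$ is generated
by the algebras $B(L^2(X_i))$. The product state of $\cN$ is faithful, and
$S(\infty)$ lies in its centralizer. On $S(\infty)$ this state is an extreme
character with infinitely many non-zero Thoma parameters \cite{Tho}. So
$\mathcal P=\rho(S(\infty))''$ is a factor of type $\mathrm{II}_1$. A subalgebra
of the centralizer of a faithful normal state is the range of a normal
conditional expectation \cite{Tak}. Composing with a normal state of $B(H_1)$, we
get a normal conditional expectation $\rho(G)''\to\mathcal P$. By (B), $\rho$ is
not of type I. Theorem \ref{th:I} is proved.

\punct{Countability} Suppose that $G$ has a factor $\U(p,\infty;\K)$ with
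$0<p<\infty$, and let $g_-$ be the $p\times p$ corner of $g$ in this factor. For
all large real $s$, the function $|\det_\R g_-|^{-s}$ is a spherical function of
this factor with respect to $\U(p;\K)\times\U(\infty;\K)$ \cite{O-fin}. We get a
continuum of irreducible representations with $\phi=1$.

Now let $\eps''=0$, and fix $\phi$. By \ref{ss:char}, countability implies the
last assertion of Theorem \ref{th:count}.

{\it Pure pairs.} Let $\rho$ be the direct sum of all inequivalent irreducible
representations with character $\phi$ and a given least eigenvalue $d$ of $N$. In
\ref{ss:lowest} we now have $h=1$ and $\frs=0$, and $q$ is non-zero on each
summand. By Lemma \ref{l:atomic} and the finiteness of $S_d$, the algebra
$q\cM^\circ q=\cR$ is a product of countably many factors of type I. So each
summand contains an irreducible representation of $G^\circ$ from a fixed
countable set. As $G/G^\circ$ is finite, there are countably many summands.

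{\it General case.} Let $\rho$ be irreducible with character $\phi$. The pair
$(G_1,L)$ is pure, so $\rho|_{G_1}$ is a direct sum of members of a fixed
countable family. By Lemma \ref{l:T}, there are a member $\tau$ and an isometric
intertwining operator $J:H_\tau\to H$ with $TJ\ne0$. Then $TJ$ is injective. For
each $\tau$ fix $n$ and a unit vector $\xi\in H_\tau^{[n]}$. Put
$$
\eta=TJ\xi\ne0,\qquad\zeta=J^*\sigma_{n+1}\eta\in H_\tau .
$$
For $j>n$ we have $J^*\sigma_j\eta=\tau(l_j)\zeta$, where $l_j$ transposes $n+1$
and $j$. So for $x$ in the group algebra of $G$,
$$
\la\rho(x)\eta,\eta\ra=\lim_j\la\rho(x)\sigma_jJ\xi,\eta\ra
=\lim_j\la\tau(\sigma_jx\sigma_j)\xi,\tau(l_j)\zeta\ra .
$$
Let an inequivalent $\rho'$ give the same $\tau$, with vectors $\eta',\zeta'$.
Then
$$
|\la\rho(x)\eta,\eta\ra-\la\rho'(x)\eta',\eta'\ra|
\le\|\rho(x)\|\,\|\zeta-\zeta'\| .
$$
By Kaplansky's density theorem, contractions $\rho(x)\oplus\rho'(x)$ approximate
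$1\oplus(-1)$ strongly. Hence $\|\zeta-\zeta'\|\ge\|\eta\|^2+\|\eta'\|^2$. The
open balls with centres $\zeta$ and radii $\|\eta\|^2$ are therefore disjoint.
Since $H_\tau$ is separable, there are countably many of them. Theorem
\ref{th:count} is proved.

\section{Discussion}

\punct{Tensor products} Spherical characters multiply under tensor products. So
for a finite pair without factors of finite positive rank, Theorem
\ref{th:count} shows that a tensor product of irreducible admissible
representations decomposes discretely. The same holds for any restriction to such
a pair that has a spherical character. This is the discreteness predicted in
conjecture c) of \cite[4.1]{Ner}.

\punct{Remaining questions} We have not proved conjecture c) for groups with
factors of finite positive rank. There the spherical character leaves continuous
parameters free, so countability cannot be used. The classification of spherical
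representations and the reconstruction of double cosets from spectral data,
conjectures d) and e) of \cite{Ner}, are not considered here.

\begin{thebibliography}{99}

\bibitem{BM} Berman, S., Moody, R. V. {\it Lie algebras graded by finite root
systems and the intersection matrix algebras of Slodowy.} Invent. Math. 108
(1992), 323--347.

\bibitem{Fer} Fernique, X. {\it Int\'egrabilit\'e des vecteurs gaussiens.}
C. R. Acad. Sci. Paris 270 (1970), A1698--A1699.

\bibitem{Kra} Kr\"amer, M. {\it Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen.} Compositio Math. 38 (1979), 129--153.

\bibitem{Ner} Neretin, Yu. A. {\it Sphericity and multiplication of double cosets
for infinite-dimensional classical groups.} {\tt arXiv:1101.4759}.

\bibitem{Ner-coll} Neretin, Yu. A. {\it Multiplication of conjugacy classes,
colligations, and characteristic functions of matrix argument.}
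{\tt arXiv:1211.7091}.

\bibitem{Ness1} Nessonov, N. I. {\it A complete classification of the admissible
representations of infinite-dimensional classical matrix groups. I, II.}
Mat. Fiz. Anal. Geom. 8 (2001), 282--307; 9 (2002), 79--94.

\bibitem{Ness2} Nessonov, N. I. {\it Factor-representation of the group
$GL(\infty)$ and admissible representations $GL(\infty)^X$. I, II.}
Mat. Fiz. Anal. Geom. 10 (2003), 167--187, 524--556.

\bibitem{Ok} Okounkov, A. {\it On the representations of the infinite symmetric
group.} {\tt arXiv:math/9803037}.

\bibitem{O-78} Olshanski, G. I. {\it Unitary representations of the
infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$,
$Sp(p,\infty)$ and the corresponding motion groups.} Funct. Anal. Appl. 12
(1978), 185--195.

\bibitem{O-fin} Olshanski, G. I. {\it Infinite-dimensional classical groups of
finite $R$-rank: description of representations and asymptotic theory.}
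Funct. Anal. Appl. 18 (1984), 22--34.

\bibitem{O-hol} Olshanski, G. I. {\it Method of holomorphic extensions in the
theory of unitary representations of infinite-dimensional classical groups.}
Funct. Anal. Appl. 22 (1988), 273--285.

\bibitem{O-Howe} Olshanski, G. I. {\it Unitary representations of infinite
dimensional pairs $(G,K)$ and the formalism of R. Howe.} Adv. Stud. Contemp.
Math. 7 (1990), 269--463.

\bibitem{O-symm} Olshanski, G. I. {\it Unitary representations of $(G,K)$-pairs
connected with the infinite symmetric group $S(\infty)$.} Leningrad Math. J. 1
(1990), 983--1014.

\bibitem{Pick} Pickrell, D. {\it Separable representations for automorphism
groups of infinite symmetric spaces.} J. Funct. Anal. 90 (1990), 1--26.

\bibitem{Pro} Procesi, C. {\it The invariant theory of $n\times n$ matrices.}
Adv. Math. 19 (1976), 306--381.

\bibitem{Tak} Takesaki, M. {\it Conditional expectations in von Neumann
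algebras.} J. Funct. Anal. 9 (1972), 306--321.

\bibitem{Tho} Thoma, E. {\it Die unzerlegbaren, positiv-definiten
Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe.}
Math. Z. 85 (1964), 40--61.

\bibitem{Tom} Tomiyama, J. {\it On the projection of norm one in
$W^*$-algebras, III.} T\^ohoku Math. J. 11 (1959), 125--129.

\end{thebibliography}
\end{document}
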